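\documentclass[11pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\def\bR{\mathbb{R}}
\def\Rey{\mathrm{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The Navier-Stokes Scaling Gap at Finitely Many Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
For a solution $u$ of the 3D Navier-Stokes equations, the energy bound makes the super-level sets of $D^ku$ sparse at the scale $\|D^ku\|_\infty^{-1/(k+3/2)}$. The asymptotic criticality theorem of Gruji\'c and Xu derives regularity from sparseness at the smaller scale $\|D^ku\|_\infty^{-1/(k+1)}$, assumed at infinitely many levels $k$. We prove that the \emph{a priori} exponent $1/(k+\frac32)$ itself gives regularity, with a small universal size-parameter and a number of levels logarithmic in the Reynolds number. For a fixed finite set of levels, we determine exactly which exponents yield a bound on the velocity gradient. With one level the threshold is $\frac54$ times the \emph{a priori} exponent. With $m$ levels the factor can be brought arbitrarily close to $(\frac54)^{1/m}$, and no lower. Below the threshold we construct smooth solutions that violate the bound.
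\end{abstract}

\section{Introduction}

A viscous incompressible fluid in $\bR^3$, of unit viscosity and driven by a force $f$, obeys the Navier-Stokes equations (NSE)
\[
u_t+(u\cdot\nabla)u=-\nabla p+\Delta u+f,\qquad \dv u=0 .
\]
Here $u$ is the velocity and $p$ the pressure; the vorticity is $\omega=\curl u$. The rescaling $u\mapsto\mu\,u(\mu x,\mu^2t)$ preserves the system and multiplies the $L^2$-norm by $\mu^{-1/2}$. The energy therefore loses its strength at small scales, while the classical regularity criteria do not. This mismatch is the `scaling gap'. Singularities are now known to occur with a smooth force (\citet{OpenAI}; see \citet{LR}, who also report an announcement concerning $f=0$). Our proofs do not use these results.

\medskip

\citet{G13} proposed to study regularity through the sparseness of the regions where the flow is intense. We write $D^kg$ for the array of all $k$-th order partial derivatives of all components of $g$, and $\|D^kg\|$ for the largest of their $L^\infty$-norms. Fix $\lambda\in(0,1)$. The \emph{super-level sets} of $D^kg$ are the sets $\{\phi>\lambda\|D^kg\|\}$, where $\phi$ is an entry of $D^kg$ or of $-D^kg$.

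\begin{definition}[\cite{G13,FGL,BFG}]
Let $\delta\in(0,1)$. A set is \emph{$\delta$-sparse around $x_0$ at scale $r$} if it fills at most the fraction $\delta$ of the ball $B_r(x_0)$. It is \emph{1D $\delta$-sparse} if the same is true of some diameter of that ball, and \emph{semi-mixed} if it is $\delta$-sparse around every point. We write $D^kg\in Z_\alpha$, with size-parameter $c$, if around each $x_0$ the super-level set of an entry $\phi$ that is largest at $x_0$ is $\delta$-sparse at scale $c\|D^kg\|^{-\alpha}$.
\end{definition}

We shall need much less than this.

\begin{definition}
$D^kg$ is \emph{thin at scale $r$} if there are an entry $\phi$ of $\pm D^kg$ and points $x_0,x_1$ with
\[
|x_1-x_0|\le r,\qquad \phi(x_0)=\|D^kg\|,\qquad \phi(x_1)\le\lambda\|D^kg\| .
\]
\end{definition}

Any form of sparseness around a maximum point, with any $\delta$ and at any scale up to $r$, implies thinness at scale $r$. Our criteria assume only thinness, whereas our counterexamples are semi-mixed.

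\medskip

The classes $Z_\alpha$ were applied to the velocity by \citet{FGL} and to the vorticity by \citet{BFG}. \citet{GX} carried the theory to the $k$-th derivatives, or `level $k$'. They obtained three statements, numbered here as in the arXiv version:
\begin{itemize}
\item the \emph{a priori} bound $D^ku\in Z_{1/(k+3/2)}$ (Theorem 3.7);
\item a criterion at one level, with the exponent $\frac32\cdot\frac1{k+3/2}$ (Theorem 3.5);
\item the main theorem, a criterion with the exponent $\frac1{k+1}$ at all large levels and size-parameters of order at most $k^{-2}$ (Theorem 3.14).
\end{itemize}
The agreement of $\frac1{k+1}$ and $\frac1{k+3/2}$ as $k\to\infty$ is what they call asymptotic criticality. \citet{AB} gave a heat-kernel approach to sparseness criteria. They also showed that, within a family of model scenarios, the \emph{a priori} classes exclude nothing that the energy does not. Later work \cite{GX2,PG} excludes blow-up under additional assumptions on the ratios of the norms $\|D^ku\|$.

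\medskip

The following table summarizes our results in 3D. The Reynolds number is $\Rey\approx\|u_0\|_2^{4/5}\|Du\|^{1/5}$.

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|l|}
\hline
Levels used & Exponent of the regularity class & Size-parameter\\ \hline
any one level $k\ge1$ & $\frac54\cdot\frac1{k+3/2}$ & small\\ \hline
$m$ fixed, well separated levels & $\theta\cdot\frac1{k+3/2}$, for any $\theta>(\frac54)^{1/m}$ & arbitrary\\ \hline
$O(\log\Rey)$ levels & $\frac1{k+3/2}$, the \emph{a priori} exponent & $c\,\|u_0\|_2^{1/(k+3/2)}$\\ \hline
\end{tabular}
\end{center}

\noindent (The first two rows are cases of Theorem~\ref{th:finite}. The third is Theorem~\ref{th:zero}, in which $c$ is a small universal constant.)

\medskip

The third row strengthens the main theorem of \cite{GX} in the exponent, the size-parameter and the number of levels, and its hypothesis is needed at one point and one time only. The restriction to finitely many levels matters. Corollary~\ref{cor:GX} shows that a non-zero solution cannot have the sparseness required in \cite[Theorem 3.14]{GX} at any sufficiently large level. In contrast, the criterion in the second row is necessary as well as sufficient for regularity.

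One would most like the scale-invariant exponent $\frac1{k+1}$ to work at a single level. For $k=1$ it does: the regularity class for the full gradient is $Z_{1/2}$, where \cite{GX} has $Z_{3/5}$. For $k\ge2$ the corresponding bound on $Du$ is false, and it remains false for any finite set of such levels. More generally, Theorem~\ref{th:sharp} shows that the threshold in Theorem~\ref{th:finite} is exact for every finite set of levels and exponents. Theorem~\ref{th:window} shows that the range of levels in Theorem~\ref{th:zero} is essentially the shortest possible. These examples are smooth, so they disprove the bounds and do not exhibit singularities.

\medskip

The idea is as follows. The sequence $\log\|D^ku\|$ is convex in $k$, up to a uniform error. Thinness at level $k$ bounds its slope at $k$ from below, and convexity passes this bound on to all higher levels. The gains from different levels thus accumulate. On the other hand, when $\|Du\|$ peaks, diffusion keeps the eventual slope below that of the frequency $\|Du\|^{1/2}$. The velocity itself does not enter, because we estimate in a frame moving with the fluid, as in \citet{V}. An earlier use of ratios of successive derivative norms, in $L^2$, is due to \citet{GD}.

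\medskip

We work with the system
\begin{equation}\label{eq:NSE}
u_t-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \dv u=0\qquad\text{in }\bR^d\times(0,T),
\end{equation}
where $d\ge3$, $T<\infty$, $f\in C([0,T];H^\infty)$ and $u\in C((0,T);H^\infty)$, with $H^\infty=\bigcap_mH^m$. We assume $\|u(t)\|_2\le E$. This covers the solution emanating from $u_0\in L^2\cap L^\infty$, up to its first blow-up time, with $E=\|u_0\|_2+\int_0^T\|f\|_2\,dt$. It also covers $\omega_0\in L^1\cap L^\infty$ in 3D. We call $T$ a \emph{blow-up time} if $\|u(t)\|$ is unbounded as $t\to T$. Throughout, $\beta=d/2$ and
\[
M_k(t)=\|D^ku(t)\|,\qquad r_k(t)=\Big(\frac{E}{M_k(t)}\Big)^{\frac1{k+\beta}},\qquad \Rey(t)=\max\{1,\,M_1(t)\,r_1(t)^2\}.
\]
Statements about the vorticity are for $d=3$.

\section{Spatial analyticity initiated at the gradient}

The $L^\infty$ theory (\citet{Gu}) bounds the radius of analyticity from below in terms of $\|u\|$. In this section we do so in terms of $\|Du\|$ alone. We begin with two known lemmas.

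\begin{lemma}[\citet{K}]\label{le:K}
For $g\in H^\infty$, $k\ge0$ and $n\ge1$,
\begin{equation}\label{eq:K}
\|D^{k+1}g\|\le\frac\pi2\,\|D^kg\|^{1-1/n}\|D^{k+n}g\|^{1/n}.
\end{equation}
Moreover, $\|D^jg\|\,\|D^{k+1-j}g\|\le C_k\|Dg\|\,\|D^kg\|$ for $1\le j\le k$.
\end{lemma}

The first inequality is Kolmogorov's theorem on the line, applied to the entries of $D^kg$ along the coordinate directions. The second follows by iterating the case $n=2$. The next lemma is a form of the doubling lemma of \citet{PQS}.

\begin{lemma}\label{le:double}
Let $g\ge0$ be continuous on $[a,t]$, with $(t-a)g(t)\ge2$. Then there is $t_1\le t$ such that $g(t_1)\ge g(t)$, the interval $[t_1-1/g(t_1),t_1]$ lies in $(a,t]$, and $g\le2g(t_1)$ on this interval.
\end{lemma}

\begin{proof}
Let $t_1$ maximize $(s-a)g(s)$. Then $g(t_1)\ge g(t)$ and $1/g(t_1)\le(t_1-a)/2$. So $s-a\ge(t_1-a)/2$ on the interval in question, which gives $g(s)\le2g(t_1)$.
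\end{proof}

\begin{theorem}\label{th:smooth}
Suppose that $J=[t-\Lambda^{-2},t]\subset(0,T)$ and that $M_1\le2\Lambda^2$ on $J$. Put $F_k=\|D^kf\|$.

\emph{(i)} For $k\ge1$, $\;M_{k+1}(t)\le C_k\big(\Lambda\sup_JM_k+\Lambda^{-1}\sup_JF_k\big)$.

\emph{(ii)} Let $n\ge1$. If $F_j\le j!\,\Lambda^{j+3}$ on $J$ for $1\le j<n$, then $M_n(t)\le(Bn)^n\Lambda^{n+1}$, where $B=B(d)$.
\end{theorem}

\begin{proof}
Put $S_k=\sum_{j=1}^k\binom kjM_jM_{k+1-j}$. We claim that, for $k\ge1$ and $0<s<t<T$,
\begin{equation}\label{eq:step}
M_{k+1}(t)\le C_0(t-s)^{-1/2}M_k(s)+C_0\int_s^t(t-\tau)^{-1/2}(S_k+F_k)(\tau)\,d\tau,
\end{equation}
with $C_0=C_0(d)$. Fix $x_0$ and a multi-index $\zeta$ with $|\zeta|=k$. Let $X$ be the particle trajectory with $X(t)=x_0$, and set
\[
h(y,\tau)=\partial^\zeta u(X(\tau)+y,\tau),\qquad V(y,\tau)=u(X(\tau)+y,\tau)-u(X(\tau),\tau).
\]
Write $\zeta=\zeta'+e_l$. Since $-\Delta p=\partial_iu_j\partial_ju_i-\dv f$,
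\[
h_\tau-\Delta h=-\dv(V\otimes h)+G_1-\nabla\partial_l(-\Delta)^{-1}G_2,
\]
where $G_1$ and $G_2$ are the translates of
\[
\partial^\zeta f-\sum_{0\ne\gamma\le\zeta}\binom\zeta\gamma\partial^\gamma u\cdot\nabla\partial^{\zeta-\gamma}u
\qquad\text{and}\qquad
\partial^{\zeta'}(\partial_iu_j\partial_ju_i-\dv f).
\]
By the Leibniz rule and $\binom{k-1}{j-1}\le\binom kj$, both are bounded by $C(S_k+F_k)$. Also $|V\otimes h|\le C|y|M_1M_k\le C|y|S_k$. The heat kernel $H_\tau$ satisfies
\[
\|\nabla H_\tau\|_1+\big\||y|\nabla^2H_\tau\big\|_1+\|\nabla^3(-\Delta)^{-1}H_\tau\|_1\le C\tau^{-1/2};
\]
for the last term, use $\nabla^3(-\Delta)^{-1}H_\tau=\int_\tau^\infty\nabla^3H_\sigma\,d\sigma$. Duhamel's formula for $\nabla h$, evaluated at $y=0$, now gives \eqref{eq:step}.

Part (i) follows on taking $s=t-\Lambda^{-2}$, because $S_k\le C_kM_1M_k$ by Lemma~\ref{le:K}.

For (ii), rescale and shift time so that $\Lambda=1$ and $J=[0,1]$. We show by induction on $k\le n$ that
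\[
M_k(t)\le2B^{k-1}(k-1)!\,t^{-(k-1)/2},\qquad 0<t\le1 .
\]
This is the hypothesis when $k=1$. Assume it up to some $k<n$, and take $s=kt/(k+1)$ in \eqref{eq:step}. On $[s,t]$ we have $\tau^{-(k-1)/2}\le2t^{-(k-1)/2}$, and hence
\[
S_k(\tau)\le8B^{k-1}t^{-(k-1)/2}\,k!\sum_{j=1}^k\frac1j\le16\sqrt k\,B^{k-1}k!\,t^{-(k-1)/2}.
\]
Since $\int_s^t(t-\tau)^{-1/2}d\tau\le2/\sqrt k$, we obtain $M_{k+1}(t)\le(8+32+2)\,C_0B^{k-1}k!\,t^{-k/2}$. The induction closes with $B=\max\{2,21C_0\}$.
\end{proof}

\section{Zero scaling gap}

We first record what the energy gives, with constants that do not depend on the level. For the vorticity we write $\tilde M_k=\|D^{k-1}\omega\|$ and $\tilde r_k=(E/\tilde M_k)^{1/(k+3/2)}$. Note that $\tilde M_k\le2M_k$.

\begin{lemma}\label{le:apriori}
Let $u\in H^\infty$ be non-zero and divergence-free, with $\|u\|_2\le E$. There is $C=C(d)$ such that
\begin{gather}
\frac{M_{k-1}}{M_k}\le Cr_k,\qquad \frac{M_{k-1}}{M_k}\le C\Big(\frac{M_j}{M_k}\Big)^{\frac1{k-j}}\qquad(0\le j<k),\label{eq:ratio}\\
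r_k\le Cr_1\quad(k\ge1),\qquad\quad \tilde r_k\le Cr_1\quad(k\ge2).\label{eq:lower}
\end{gather}
If $\delta(1+\lambda)>1$ and $k\ge1$, the super-level sets of $D^ku$ are semi-mixed at every scale
\begin{equation}\label{eq:mixed}
r\ge\frac{d}{\delta(1+\lambda)-1}\cdot\frac{M_{k-1}}{M_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_N$ be a smooth Fourier cutoff to $|\xi|\le N$, equal to $1$ for $|\xi|\le N/2$. Then $\|D^{k-1}(u-P_Nu)\|\le CM_k/N$. By Cauchy-Schwarz, $\|D^{k-1}P_Nu\|\le CN^{k-1+\beta}E$. By Bernstein's inequality, which has constant one, also $\|D^{k-1}P_Nu\|\le CN^{k-1-j}M_j$. The choices $N=1/r_k$ and $N=(M_k/M_j)^{1/(k-j)}$ give \eqref{eq:ratio}.

In particular $M_1/M_0\ge1/(Cr_1)$. By \eqref{eq:K},
\[
M_k\ge\tfrac2\pi M_1\big(\tfrac2\pi M_1/M_0\big)^{k-1}\ge E\,(C'r_1)^{-k-\beta},
\]
which is the first half of \eqref{eq:lower}. For the second half, $-\Delta u=\curl\omega$ gives $M_1\le C(N^{5/2}E+\tilde M_2/N)$. Take $N$ to be a small multiple of $1/r_1$. Then $\tilde M_2\ge M_1/(C'r_1)\ge\tilde M_1/(2C'r_1)$, and \eqref{eq:K} applies to $\omega$ in the same way.

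The last statement uses the duality argument of \cite{IKX,FGL,GX}. By the divergence theorem, the mean of an entry $\phi$ of $\pm D^ku$ over a ball of radius $r$ is at most $dM_{k-1}/r$. If its super-level set fills more than the fraction $\delta$ of the ball, this mean exceeds $(\delta(1+\lambda)-1)M_k$.
\end{proof}

Thus every solution is sparse at scale $Cr_k$, at all levels and all times, with $C=C(d,\lambda,\delta)$. Also, $M_0\le CM_1r_1$ shows that $M_1$ is unbounded near a blow-up time.

The following lemma takes the place of the harmonic measure and of the ascending and descending chains in \cite{GX}.

\begin{lemma}\label{le:thin}
Let $\kappa=2(1-\lambda)/(\pi\sqrt d)$ and $g\in H^\infty$. If $D^kg$ is thin at scale $r$, then
\[
\|D^ng\|\ge(\kappa/r)^{n-k}\|D^kg\|\qquad\text{for all }n\ge k .
\]
\end{lemma}

\begin{proof}
The mean value theorem gives $(1-\lambda)\|D^kg\|\le\sqrt d\,r\|D^{k+1}g\|$. Insert this in \eqref{eq:K}.
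\end{proof}

\begin{definition}
A time $t$ with $M_1(t)>0$ is a \emph{peak time} if the interval $[t-1/M_1(t),t]$ lies in $(0,T)$ and $M_1\le2M_1(t)$ on it.
\end{definition}

At a peak time, Theorem~\ref{th:smooth} applies with $\Lambda=M_1(t)^{1/2}$. By Lemma~\ref{le:double}, a blow-up time is a limit of peak times along which $M_1\to\infty$.

\begin{definition}
Given levels $1\le k_1<\dots<k_m$ and exponents $\alpha_1,\dots,\alpha_m>0$, put $k_0=1$, $p_0=1+\beta$, $s_0=1$, and
\[
p_i=p_{i-1}+s_{i-1}(k_i-k_{i-1}),\qquad s_i=\max\{s_{i-1},\,\alpha_ip_i\}\qquad(1\le i\le m).
\]
The \emph{index} of the family $(k_i,\alpha_i)$ is $s_*=s_m$.
\end{definition}

\begin{theorem}[Fixed levels]\label{th:finite}
Suppose that $D^{k_i}u(t)$ is thin at scale $c\,M_{k_i}(t)^{-\alpha_i}$ for all $1\le i\le m$ and all $t\in(t_0,T)$. Assume that
\[
s_*>\frac{d+2}4,\qquad\text{or}\qquad s_*=\frac{d+2}4\ \text{ and }\ c\le c_*,
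\]
where $c_*>0$ depends only on $d$, $\lambda$, $E$ and the family $(k_i,\alpha_i)$. Then
\begin{equation}\label{eq:bound}
M_1(t)\le\frac2{t-t_0}+C,\qquad t_0<t<T,
\end{equation}
where $C$ depends only on the same quantities, $c$ and $f$. In particular, $T$ is not a blow-up time. If $k_1\ge2$ and $s_*>\frac54$, the same holds with $D^{k_i-1}\omega$ and $\tilde M_{k_i}$ in the hypothesis.
\end{theorem}

\begin{proof}
Suppose $M_1(t)>2/(t-t_0)$. Lemma~\ref{le:double} gives a peak time $t_1$ with $M_1(t_1)\ge M_1(t)$ whose interval $J_1=[t_1-1/M_1(t_1),t_1]$ lies in $(t_0,T)$. Write $M_1(t_1)=b^{1+\beta}$ and $\bar s=(d+2)/4$, so that $M_1(t_1)^{1/2}=b^{\bar s}$. It suffices to bound $b$.

We claim that, for $0\le i\le m$ and $n\ge k_i$,
\begin{equation}\label{eq:lines}
M_n(t_1)\ge\gamma_n\,b^{\,p_i+s_i(n-k_i)},
\end{equation}
with $\gamma_n>0$ independent of $b$. For $i=0$ this is \eqref{eq:lower}. Assume it for $i-1$. If $s_i=s_{i-1}$, the exponents for $i$ and $i-1$ coincide. Otherwise $s_i=\alpha_ip_i$. The claim for $i-1$ gives $M_{k_i}\ge\gamma_{k_i}b^{p_i}$, and Lemma~\ref{le:thin} gives $M_n\ge M_{k_i}(\kappa M_{k_i}^{\alpha_i}/c)^{n-k_i}$. This proves the claim. When $c\le1$, the constants $\gamma_n$ can be taken independent of $c$.

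\smallskip
\emph{The case $s_*>\bar s$.} Fix $n\ge k_m$ with $p_m+s_*(n-k_m)>\bar s(n+1)$. If $b$ is large in terms of $f$ and $n$, Theorem~\ref{th:smooth}(ii) gives $M_n(t_1)\le(Bn)^nb^{\bar s(n+1)}$. Comparison with \eqref{eq:lines} bounds $b$. For the vorticity, argue with $\tilde M_n$, $n\ge2$, using the second half of \eqref{eq:lower} and $\tilde M_n\le2M_n$.

\smallskip
\emph{The case $s_*=\bar s$.} Let $c\le1$, and let $i$ be the first index with $s_i=\bar s$. Put $k=k_i$ and $\alpha=\alpha_i$, so that $\alpha p_i=\bar s$. By \eqref{eq:lines}, the function $g=2(M_k/\gamma_k)^{2\alpha}$ satisfies $g(t_1)\ge2M_1(t_1)$. Apply Lemma~\ref{le:double} to $g$ on $J_1$. We obtain a time $t_2$ such that, with $\Lambda^2=g(t_2)\ge g(t_1)$, we have
\[
M_1\le\Lambda^2\quad\text{and}\quad M_k\le2^{1/(2\alpha)}M_k(t_2)\qquad\text{on }[t_2-\Lambda^{-2},t_2]\subset J_1 .
\]
If $b$ is large in terms of $f$, then $F_k\le\Lambda^2M_k(t_2)$ there. Theorem~\ref{th:smooth}(i) then yields $M_{k+1}(t_2)\le C'M_k(t_2)^{1+\alpha}$, with $C'$ independent of $c$ and $f$. But Lemma~\ref{le:thin} gives $M_{k+1}(t_2)\ge(\kappa/c)M_k(t_2)^{1+\alpha}$. So $b$ is bounded whenever $c<\kappa/C'$.
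\end{proof}

\begin{remark}\label{rem:index}
Let $d=3$, so that the threshold is $\frac54$. The index is easily computed in the following cases.

(a) For one level, $s_*=\alpha_1(k_1+\frac32)$. The threshold exponent is $5/(4k_1+6)$.

(b) If $\alpha_i=\theta/(k_i+\frac32)$ with $\theta\ge1$, induction gives
\[
s_*=\theta\prod_{i=1}^{m-1}\Big(1+(\theta-1)\frac{k_{i+1}-k_i}{k_{i+1}+3/2}\Big).
\]
This is at most $\theta^m$, and it tends to $\theta^m$ as the ratios $k_{i+1}/k_i$ tend to infinity. For the consecutive levels $\ell,\dots,K$ and any $\theta>1$, it tends to infinity with $K$. Hence any relative gap $\theta-1>0$ is attained with finitely many levels, chosen independently of the solution and starting as high as one likes. If $u$ is regular at $T$, Lemma~\ref{le:apriori} shows that the hypothesis holds near $T$ for some $c$. For $s_*>\frac54$ it therefore characterizes regularity.

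(c) If $\alpha_i=1/(k_i+1)$, then $s_*=1+1/(2k_1+2)$. This reaches $\frac54$ only when $k_1=1$.
\end{remark}

We now take $\theta=1$ and let the number of levels depend on the Reynolds number. As in \cite{GX}, the force is now analytic. We assume that, for some $R\ge0$,
\begin{equation}\label{eq:force}
\|D^jf(t)\|\le j!\,R^{j+3}\qquad(j\ge1,\ 0\le t\le T).
\end{equation}

\begin{theorem}[Zero scaling gap]\label{th:zero}
Assume \eqref{eq:force}. Let $\ell\ge1$ and $c=\kappa e^{-\sigma}$ with $\sigma>1$. There is $C=C(d,\ell,\sigma)$ such that, at every peak time $t$ with $M_1(t)\ge R^2$, the array $D^ku(t)$ fails to be thin at scale $c\,r_k(t)$ for some level
\[
\ell\le k\le C\,\Rey(t)^{\frac1{2(\sigma-1)}} .
\]
If $\sigma\ge d+4$, it fails at one of the levels $k=2^i\ell$ with $0\le i\le C+\log\Rey(t)$.

Consequently, if thinness at scale $c\,r_k(t)$ holds on either set of levels for all $t$ near $T$, then $T$ is not a blow-up time. For $\ell\ge2$ the same statements hold for $D^{k-1}\omega$ and $\tilde r_k$.
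\end{theorem}

\begin{proof}
Let $\ell=k_1<\dots<k_m<k_{m+1}=n$, and suppose that thinness holds at $k_1,\dots,k_m$. Since $M_k=E\,r_k^{-k-\beta}$, Lemma~\ref{le:thin} reads
\[
\log\frac{r_{k_i}}{r_{k_{i+1}}}\ge\sigma\,\frac{k_{i+1}-k_i}{k_{i+1}+\beta}.
\]
Put $\Lambda=M_1(t)^{1/2}$, so that $E=\Lambda^2r_1^{1+\beta}$ and $\Lambda r_1\le\Rey^{1/2}$. By Theorem~\ref{th:smooth}(ii),
\[
(r_1/r_n)^{n+\beta}=r_1^{n+\beta}M_n/E\le(Bn)^n(\Lambda r_1)^{n-1}.
\]
Hence $r_1/r_n\le Bn\,\Rey^{1/2}$. Summing over $i$ and using $r_\ell\le Cr_1$, we find
\begin{equation}\label{eq:sum}
\sigma\sum_{i=1}^m\frac{k_{i+1}-k_i}{k_{i+1}+\beta}\le\log\big(Cn\,\Rey^{1/2}\big).
\end{equation}
For consecutive levels, the sum is at least $\log\frac n{\ell+1+\beta}$. So $n^{\sigma-1}\le C(\ell+1+\beta)^\sigma\Rey^{1/2}$, which proves the first statement. For $k_i=2^{i-1}\ell$, each term is at least $2/(d+4)$. If $\sigma\ge d+4$, then \eqref{eq:sum} gives $2m\le m\log2+\log(C\ell\,\Rey^{1/2})$, which proves the second. The proof for the vorticity uses $\tilde r_\ell\le Cr_1$ and $\tilde M_n\le2M_n$ in the same places.
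\end{proof}

\begin{remark}
By \eqref{eq:lower}, $M_kr_k^{k+1}=Er_k^{1-\beta}\ge C^{1-\beta}M_1r_1^2$. So once $\Rey$ exceeds a dimensional constant, $r_k\ge M_k^{-1/(k+1)}$ at every level, and our scale is the larger one.

When $f=0$, the levels can be fixed in advance from $\|u_0\|_2$ and $\|u_0\|$. Indeed, by \cite{Gu} the solution exists up to a time $\tau\approx\|u_0\|^{-2}$, and $M_1\le C/\tau$ on $[\tau/2,\tau]$. If it blows up, the first time after $\tau$ at which $M_1=(C+2)/\tau$ is a peak time. The hypothesis is needed at that time only.
\end{remark}

With size-parameters as small as those in \cite{GX}, one level is enough, for a reason unrelated to blow-up.

\begin{corollary}\label{cor:GX}
Assume \eqref{eq:force}. Let $c>0$, and let $I\subset(0,T)$ be a compact interval on which $u(t)\ne0$. For all sufficiently large $k$ and all $t\in I$, the array $D^ku(t)$ is not thin at scale $c\,k^{-2}M_k(t)^{-1/(k+1)}$. The same holds for $D^{k-1}\omega$ and $\tilde M_k$.
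\end{corollary}

\begin{proof}
Theorem~\ref{th:smooth}(ii) with a large $\Lambda$ gives $M_n\le(Cn)^n$ on $I$. By \eqref{eq:lower}, $M_k\ge a^{k+1}$ on $I$ for some $a>0$. Thinness and Lemma~\ref{le:thin} would give
\[
a^{k+1}(\kappa ak^2/c)^{2k}\le M_{3k}\le(3Ck)^{3k},
\]
which is false for large $k$. The same bounds hold for $\tilde M_k$.
\end{proof}

\begin{remark}
The detailed form of \cite[Theorem 3.14]{GX} asks for sparseness only at `ascending' levels. This restriction does not avoid the corollary. Write the constant $c(k)$ of that paper as $\theta_k^{k+1}$, and put $\psi_j=\frac1{j+1}\log(M_j/j!)$. The ascending condition is
\[
\psi_j-\psi_k\le\frac{k-j}{j+1}\log\frac1{\theta_k}\qquad(\ell\le j\le k).
\]
The constraint on $c(k)$ in \cite[Theorem 3.9]{GX}, with $\mu\le1$, forces $\theta_k\le e^{-2}$. Since $M_k\ge a^{k+1}$, the sequence $\psi_k+2\log(k+1)$ tends to infinity. Each of its infinitely many record indices is ascending, because $\log\frac{k+1}{j+1}\le\frac{k-j}{j+1}$. With the constants as fixed in the proofs of \cite{GX}, the time lags in that theorem tend to zero as $k\to\infty$. So the corollary applies to these levels.
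\end{remark}

\section{Optimality}

In this section $d=3$, $f=0$ and $E=\|u_0\|_2$. We superpose a nearly inviscid flow whose gradient grows and small, rapidly varying flows which dominate the higher derivatives. The small flows supply the sparseness and leave the growth unaffected. The constructions use an auxiliary viscosity $\nu\ge0$, which is removed by rescaling. We need three lemmas.

\begin{lemma}\label{le:stab}
Let $m\ge3$ and $\nu\ge0$. Let $U\in C^1([0,T];H^\infty)$ be divergence-free, with $\|DU(t)\|_{W^{m,\infty}}\le A$ and
\[
U_t+U\cdot\nabla U-\nu\Delta U+\nabla P=\mathcal E .
\]
Let $u_0\in H^\infty$ be divergence-free, and put $\epsilon=\|u_0-U(0)\|_{H^m}+\int_0^T\|\mathcal E\|_{H^m}dt$. There are $\epsilon_0,C>0$, depending only on $m$, $A$ and $T$, with the following property. If $\epsilon\le\epsilon_0$, the solution $u$ with viscosity $\nu$ and datum $u_0$ lies in $C([0,T];H^\infty)$, and $\sup_t\|u-U\|_{H^m}\le C\epsilon$.
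\end{lemma}

\begin{proof}
Put $e=u-U$. In the $H^m$ energy estimate, the only term containing the undifferentiated $U$ vanishes by incompressibility. Hence
\[
\tfrac d{dt}\|e\|_{H^m}\le C(A+\|e\|_{H^m})\|e\|_{H^m}+\|\mathcal E\|_{H^m}.
\]
Gronwall's lemma and the usual continuation theorem \cite{MB} finish the proof.
\end{proof}

We use two consequences.

\smallskip
\emph{Inviscid limit.} If $v\in C([0,T];H^\infty)$ solves the Euler equations, then the solutions $v^\nu$ with the same datum converge to $v$ in each $C([0,T];H^m)$ as $\nu\to0$.

\smallskip
\emph{Superposition.} Let $u^1,\dots,u^n\in C([0,T];H^\infty)$ be solutions with the same viscosity, and let $U=\sum_ju^j(\cdot-z_j)$. As the mutual distances of the $z_j$ tend to infinity, the cross terms in $U\cdot\nabla U$ tend to zero in each $C([0,T];H^m)$. So the solution $u$ with datum $U(0)$ exists on $[0,T]$, and $u-U\to0$ in these spaces. In particular $\|D^ku(t)\|\to\max_j\|D^ku^j(t)\|$ uniformly in $t$, and $\|u(0)\|_2^2\to\sum_j\|u^j(0)\|_2^2$.

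\smallskip
The next lemma localizes a classical two-and-a-half-dimensional flow \cite{MB} by a slow cutoff, in the spirit of \citet{CG}.

\begin{lemma}\label{le:euler}
For each $\Gamma>1$ there are $T\ge1$ and an Euler solution $v\in C([0,T];H^\infty)$ such that $v(0)$ has compactly supported Fourier transform and
\[
\|\curl v(T)\|\ge\Gamma\,(1+\|Dv(0)\|).
\]
\end{lemma}

\begin{proof}
Use cylindrical coordinates $(r,\varphi,z)$. Fix a non-zero $\Omega\in C_c^\infty(0,\infty)$ and $\chi\in C_c^\infty(\bR)$ equal to $1$ near $0$. For $L\ge1$ put $h=\chi(z/L)\Omega(r)$, $\Theta=h\sin(\varphi-th)$, and
\[
U=r(h-\partial_z\Theta)\,e_\varphi+\partial_\varphi\Theta\,e_z,\qquad P=-\int_r^\infty s\,h(s,z)^2ds .
\]
The field $U$ is divergence-free. We have $\partial_rP=rh^2$ and $(\partial_t+h\partial_\varphi)\partial_\varphi\Theta=0$, so every term left in the Euler residual contains a $z$-derivative. The residual is thus $O(L^{-1})$ with all its derivatives, on a set of volume $O(L)$. Its $H^3$-norm is $O(L^{-1/2})$, for fixed $T$.

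For fixed $T$, the derivatives of $U$ are bounded uniformly in $L$. Moreover, $\|DU(0)\|$ is bounded independently of $T$ and $L$. On $z=0$ we have $e_\varphi\cdot\curl U=-\partial_r\big(\Omega\cos(\varphi-t\Omega)\big)$, whose supremum is at least $t\|\Omega\Omega'\|_\infty$. Choose $T$ large, then $L$ large, and apply Lemma~\ref{le:stab} to the datum $P_NU(0)$ with $N$ large.
\end{proof}

The third lemma rests on the Kelvin waves of the short-wave stability theory (\citet{FV}, \citet{LH}).

\begin{lemma}\label{le:kelvin}
Let $v$ be as in Lemma~\ref{le:euler}, and let $\mathcal K$ be a finite set of positive integers. There are a trajectory $X$ of $v$ and a divergence-free field $W(z,t)$ with the following properties. The field $W$ is smooth in $t\in[0,T]$ with values in the Schwartz class, and $W(t)\neq0$ for every $t$. With $A(t)=\nabla v(X(t),t)$, it satisfies
\begin{equation}\label{eq:lin}
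W_t+(Az)\cdot\nabla W+AW+\nabla Q=0,
\end{equation}
and $\|D^kW(T)\|\ge c_k\Gamma^{1/4}\|D^kW(0)\|$ for $k\in\mathcal K$, where $c_k>0$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $v$. By Cauchy's vorticity formula, $|\nabla\Phi_T(x_*)|\gtrsim\Gamma$ at some point $x_*$. Put $X(t)=\Phi_t(x_*)$. The wave $a(t)\cos(\xi(t)\cdot z)$ is a divergence-free solution of \eqref{eq:lin} provided that
\[
\dot\xi=-A^{\mathsf T}\xi,\qquad \dot a=-Aa+2\frac{\xi\cdot Aa}{|\xi|^2}\,\xi,\qquad a(0)\cdot\xi(0)=0 .
\]
Here $\xi(t)=\nabla\Phi_t(x_*)^{-\mathsf T}\xi(0)$. Since $\det\nabla\Phi_T=1$, some unit vector $\xi(0)=\xi_*$ gives $|\xi(T)|\ge1$ and $|\xi(T)|\gtrsim\Gamma^{1/2}$.

Let $a_1,a_2$ be two amplitudes that start from an orthonormal basis of $\xi_*^\perp$. Since $\operatorname{tr}A=0$ and $a_1\times a_2$ is parallel to $\xi$,
\[
\tfrac d{dt}\det(a_1,a_2,\xi)=(a_1\times a_2)\cdot(A-A^{\mathsf T})\xi=0 .
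\]
So one of them, say $a_*$, has $|a_*(T)|\ge|\xi(T)|^{-1/2}$. Hence $|\xi(T)|^k|a_*(T)|\gtrsim\Gamma^{1/4}$ for all $k\ge1$.

Now average the waves over $\xi(0)$ against a smooth probability density supported near $\xi_*$, taking for $a(0)$ the projection of $a_*(0)$ onto $\xi(0)^\perp$. The result is a Schwartz solution $W$ that is non-zero at each time. As the density concentrates, $\limsup\|D^kW(0)\|\le1$, while $W(T)$ converges locally smoothly to $a_*(T)\cos(\xi(T)\cdot z)$.
\end{proof}

\begin{theorem}[The threshold is exact]\label{th:sharp}
Let the family $(k_i,\alpha_i)$ have index $s_*<\frac54$. Let $\lambda,\delta\in(0,1)$, $c>0$ and $\Gamma>1$. There is a solution $u\in C([0,T];H^\infty)$ of \eqref{eq:NSE} with $\|u_0\|_2\le1$ such that, for all $i$ and all $t\in[0,T]$, the super-level sets of $D^{k_i}u(t)$ are semi-mixed at scale $c\,M_{k_i}(t)^{-\alpha_i}$, and yet
\[
M_1(T)\ge\Gamma\Big(1+\frac1T\Big),\qquad M_k(T)\ge\Gamma M_k(0)\quad\text{for }k=1,k_1,\dots,k_m .
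\]
In particular, no bound of the form \eqref{eq:bound} holds.
\end{theorem}

\begin{proof}
Adjoining the pair $(1,\frac25)$ does not change the index, so we may assume $k_1=1$. For a small $\eta>0$, redefine the recursion by $s_0=1$, $p_1=\frac52$ and
\[
s_i=\max\{s_{i-1},\alpha_ip_i\}+\eta,\qquad p_{i+1}=p_i+s_i(k_{i+1}-k_i)+\eta^2 .
\]
By continuity, we can fix $\eta<1$ so that $1<s_1<\dots<s_m<\frac54$. Also $s_i>\alpha_ip_i$. Consider the lines $L_i(k)=p_i+s_i(k-k_i)$. The difference $L_{i+1}-L_i$ equals $\eta^2$ at $k_{i+1}$ and has slope at least $\eta$. It is therefore positive for $k\ge k_{i+1}$ and negative for $k\le k_i$, so that
\begin{equation}\label{eq:dom}
L_i(k_i)>L_j(k_i)\qquad(j\ne i).
\end{equation}

Take $v$ on $[0,T_0]$, together with $X$ and $W$, from Lemmas~\ref{le:euler} and~\ref{le:kelvin}, with a constant $\Gamma'$ much larger than $\Gamma$. Let $b\to\infty$, and put $\nu=b^{2s_1-5/2}\to0$ and $T=b^{-5/2}T_0$. The first building block is
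\[
u^1(x,t)=b^{5/2-s_1}v^\nu(b^{s_1}x,\,b^{5/2}t).
\]
It solves \eqref{eq:NSE}, and $\|D^ku^1\|=O(b^{L_1(k)})$ for each fixed $k\le k_m$.

For $i\ge2$ put
\[
N=b^{s_i-s_1}\to\infty,\qquad \nu'=\nu N^2=b^{2s_i-5/2}\to0,\qquad \epsilon=b^{L_i(1)-5/2}\to0,
\]
where the last limit follows from \eqref{eq:dom}. Let $X^\nu$ be the trajectory of $v^\nu$ starting at $X(0)$, and set
\[
U(y,t)=Nv^\nu(y/N,t)+\epsilon W(z,t),\qquad z=y-NX^\nu(t).
\]
The first term solves the equations with viscosity $\nu'$, and $DU$ is bounded in $W^{k_m+2,\infty}$ uniformly in $b$. Put $V(z,t)=N[v^\nu(X^\nu+z/N,t)-v^\nu(X^\nu,t)]$. By \eqref{eq:lin}, the residual of $U$ is
\[
\epsilon\big[(V-Az)\cdot\nabla W+W\cdot\nabla(V-Az)+\epsilon\,W\cdot\nabla W-\nu'\Delta W\big].
\]
We have $V(0,t)=0$ and $\nabla V(0,t)\to A(t)$ uniformly, and the higher derivatives of $V$ are $O(1/N)$. As $W$ is Schwartz, the residual is $o(\epsilon)$ in $C([0,T_0];H^{k_m+2})$. By Lemma~\ref{le:stab}, the solution $\tilde u$ with viscosity $\nu'$ and datum $U(0)$ equals $U+o(\epsilon)$ in $C^{k_m}$, uniformly in time.

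The block $u^i=b^{5/2-s_i}\tilde u(b^{s_i}x,b^{5/2}t)$ therefore solves \eqref{eq:NSE}, and for $k\le k_m$ it satisfies
\[
D^ku^i=D^ku^1+b^{L_i(k)}\big[(D^kW)(z,b^{5/2}t)+o(1)\big],\qquad z=b^{s_i}x-NX^\nu(b^{5/2}t).
\]
Since each $s_i>1$, all the blocks have $L^2$-norms tending to zero.

Let $u$ be the superposition of $u^1,\dots,u^m$, placed far enough apart. By \eqref{eq:dom}, the field $b^{-p_i}D^{k_i}u$ has the following form, up to a uniform error $o(1)$. For $i\ge2$ it is one copy of $D^{k_i}W$ at the length scale $b^{-s_i}$. For $i=1$ it consists of $m$ separated copies of $Dv$ at the length scale $b^{-s_1}$. These profiles have sup-norms bounded above and below, and they vanish at infinity uniformly in time.

Hence $M_{k_i}\approx b^{p_i}$, and each super-level set of $D^{k_i}u$ lies in $m$ balls of radius $Cb^{-s_i}$. The scale $cM_{k_i}^{-\alpha_i}\approx b^{-\alpha_ip_i}$ is much larger than $b^{-s_i}$, so these sets are semi-mixed at that scale when $b$ is large.

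Finally, $M_1(T)\to\infty$ and $TM_1(T)\to T_0\|Dv(T_0)\|\ge\Gamma'/2$. The ratios $M_{k_i}(T)/M_{k_i}(0)$ converge to the corresponding ratios for $Dv$ and $D^{k_i}W$. These exceed $\Gamma$ if $\Gamma'$ is large.
\end{proof}

As $c\to0$, the exponent of $\Rey$ in Theorem~\ref{th:zero} is $(1+o(1))/(2\log(1/c))$. Our last result shows that this cannot be improved.

\begin{theorem}[The range of levels is necessary]\label{th:window}
Let $\delta(1+\lambda)>1$ and $\epsilon\in(0,1)$, and let $c>0$ be small in terms of $\lambda$, $\delta$ and $\epsilon$. For every $\Gamma>1$ there are solutions $u\in C([0,T];H^\infty)$ of \eqref{eq:NSE}, with $\Rey_*=\max_t\Rey(t)$ arbitrarily large, such that
\[
M_1(T)\ge\Gamma\Big(M_1(0)+\frac1T\Big),
\]
while the super-level sets of $D^ku(t)$ are semi-mixed at scale $c\,r_k(t)$ for all $t\in[0,T]$ and all
\[
1\le k\le\Rey_*^{\frac{1-\epsilon}{2\log(1/c)}} .
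\]
\end{theorem}

\noindent For $\Gamma>2$, these solutions have peak times, by Lemma~\ref{le:double}.

\begin{proof}
We construct a solution with small viscosity $\nu$, and at the end replace it by $\nu^{-1}u(x,t/\nu)$. This change preserves the super-level sets, the scales $r_k$ and the form of the growth inequality. By \eqref{eq:mixed}, it suffices to arrange that
\begin{equation}\label{eq:goal}
M_{k-1}/M_k\le c'r_k,\qquad c'=c\,(\delta(1+\lambda)-1)/3 .
\end{equation}
Take $v$ on $[0,T]$ from Lemma~\ref{le:euler}, with a constant much larger than $\Gamma$. Let $\sigma\ge3$ be a number to be chosen, and put
\[
K=\lfloor(\nu T)^{-1/(2\sigma)}\rfloor,\qquad m_k=(k/e)^{\sigma k}.
\]

\smallskip
\emph{Step 1: the growing flow.} We need a Gevrey bound for $v^\nu$ that is uniform in small $\nu$ (compare \citet{LO}). Let $Y_k=\max_{|\zeta|=k}\|\partial^\zeta v^\nu\|_{H^3}$. For $|\zeta|=k\ge2$, the energy estimate gives
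\[
\tfrac d{dt}\|\partial^\zeta v^\nu\|_{H^3}\le CY_0Y_k+C\sum_{j=1}^k\binom kjY_jY_{k+1-j}.
\]
Choose $A$ and $\rho$, independent of $\nu$, so that $Y_0,Y_1<A$ on $[0,T]$ and $Y_k(0)<A\,(k-1)!^2\rho^{k-1}$ for all $k\ge1$. We claim that
\[
Y_k<y_k:=A\,(k-1)!^2\big(\rho\,e^{8CAt}\big)^{k-1}\qquad\text{on }[0,T].
\]
Assume this below $k$. As long as $Y_k\le y_k$, the right side of the energy estimate is at most
\[
CAy_k\Big(1+\sum_{j=1}^k\frac kj\binom{k-1}{j-1}^{-1}\Big)\le4CAk\,y_k\le y_k' .
\]
So $Y_k$ never reaches $y_k$, and the claim follows. As $\sigma\ge3$, we conclude that $\|D^kv^\nu\|\le m_k$ for all $k$ beyond a threshold independent of $\nu$.

\smallskip
\emph{Step 2: the small flows.} Fix a non-zero, divergence-free Schwartz field $W_0$ with spectrum in the unit ball. Let $\mathbb P$ be the Leray projection, and consider
\[
W_t+\mu\,\mathbb P(W\cdot\nabla W)=\nu'\Delta W,\qquad W(0)=W_0,\qquad \nu'T\le1 .
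\]
Expand $W=\sum_{n\ge1}\mu^{n-1}W_n$, where $W_1=e^{\nu't\Delta}W_0$ and
\[
W_n=-\int_0^te^{\nu'(t-\tau)\Delta}\,\mathbb P\sum_{i+j=n}W_i\cdot\nabla W_j\,d\tau .
\]
The spectrum of $W_n$ lies in $|\xi|\le n$. In the norm $|g|_*=\|\hat g\|_1+\|\hat g\|_2$ we thus have $|W_i\cdot\nabla W_j|_*\le Cj|W_i|_*|W_j|_*$. The time integral gains a factor $1/(n-1)$, which absorbs the factor $j\le n-1$. Comparison with the Catalan recursion gives $|W_n(t)|_*\le C(C_1t)^{n-1}$.

So for $q=C_1\mu T\le\frac12$ the series converges in $H^\infty$ to a solution, and
\begin{equation}\label{eq:series}
\|D^kW\|\le C\sum_{n\ge1}n^kq^{n-1},\qquad \|D(W-W_1)\|\le Cq .
\end{equation}
Since $\nu'T\le1$, the norm $\|DW_1\|$ is bounded below. For $q$ below an absolute constant, \eqref{eq:K} then gives $\|D^kW\|\ge c_1^k$ for all $k\ge1$, with an absolute $c_1\in(0,1)$.

For $j_0\le j\le K$, take $\mu=e^{-\sigma j}j^\sigma$ and $\nu'=\nu j^{2\sigma}$, and set
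\[
w_j(x,t)=e^{-\sigma j}\,W(j^\sigma x,t).
\]
This is a solution with viscosity $\nu$. We choose $j_0=j_0(\sigma,T)$ so large that $q\le e^{-2j}$, that $q$ is below the absolute constant above, and that $\|Dw_j\|\le1$. Then $\|D^kw_k\|\ge c_1^km_k$. Using $n^ke^{-jn}\le(k/(ej))^k$ in \eqref{eq:series}, we also find, for all these $j$ and all $k\ge1$,
\[
\|D^kw_j\|\le C\,(j^ke^{-j})^{\sigma-1}(k/e)^k\le Cm_k .
\]

One more flow serves to carry energy. Let $w_\infty=E_1\|W_0\|_2^{-1}N^{3/2}W(Nx,t)$, with the corresponding $\mu$ and $\nu'$, where $E_1\ge1$ is fixed below. Its initial $L^2$-norm is $E_1$, and its $C^K$-norm tends to zero as $N\to0$.

\smallskip
\emph{Step 3: superposition.} Let $u$ be the superposition of $v^\nu$, the $w_j$ and $w_\infty$, and put
\[
M_k^\circ=\max\big\{\|D^kv^\nu\|,\ \max_j\|D^kw_j\|\big\}.
\]
For each $\nu$, take $N$ so small and the blocks so far apart that $\frac12M_k^\circ\le M_k\le2M_k^\circ$ for $0\le k\le K$ and all $t$. Then the growth inequality holds. Moreover $E\ge E_1$, and $E$ and $M_1$ are bounded independently of $\nu$. After rescaling, $\Rey_*\approx1/\nu$. By Steps 1 and 2 there is $k_0$, independent of $\nu$ and $E_1$, such that
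\[
\tfrac12c_1^km_k\le M_k\le Cm_k\qquad(k_0\le k\le K),
\]
where $C$ is absolute.

Fix $\eta\in(0,\frac14]$ and put $k_*=\max\{2k_0,1/\eta\}$. For $k_*\le k\le K$, let $j=\lfloor(1-\eta)k\rfloor$. Then $j\ge(1-2\eta)k\ge k_0$ and $k-j\ge\eta k$. Also
\[
\log\frac{m_k}{m_j}=\sigma\int_j^k\log x\,dx\ge\sigma(k-j)\log j .
\]
The second inequality in \eqref{eq:ratio} gives $M_{k-1}/M_k\le C_\eta j^{-\sigma}$. Since $1/r_k\le C(k/e)^\sigma$, we obtain
\[
\frac{M_{k-1}}{M_k\,r_k}\le C_\eta'\big(e(1-2\eta)\big)^{-\sigma},
\]
where $C_\eta'$ depends only on $\eta$. Define $\sigma$ by setting the right side equal to $c'$. This gives \eqref{eq:goal} for $k_*\le k\le K$.

For $k<k_*$, apply the first inequality in \eqref{eq:ratio} to $v^\nu$ and to each $w_j$ separately. Their $L^2$-norms are at most $E_0=\max\{\|v(0)\|_2,\|W_0\|_2\}$. Hence
\[
M_{k-1}/M_k\le C\,(E_0/E_1)^{1/(k+3/2)}\,r_k,
\]
and \eqref{eq:goal} holds once $E_1$ is large, independently of $\nu$.

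Finally, $\sigma=\log(C_\eta'/c')/(1+\log(1-2\eta))$. Taking first $\eta$ and then $c$ small, we have $\sigma\ge3$ and $1/\sigma>(1-\epsilon)/\log(1/c)$. For small $\nu$, the number $K\approx\Rey_*^{1/(2\sigma)}$ exceeds the required bound.
\end{proof}

\section{Conclusion}

Within the sparseness framework, the scaling gap is governed by how many levels are used, and not by how high they lie. At a single level the ratio of the two exponents is $\frac54$ for every $k\ge1$. With $m$ levels its infimum is $(\frac54)^{1/m}$. It equals $1$ when the levels reach a small power of the Reynolds number, and then the regularity class and the \emph{a priori} class differ only by a universal factor in the size-parameter. The super-criticality of the equations has not gone away. By Theorem~\ref{th:window} it reappears in the range of levels required, in keeping with the assessment of \citet{AB}.

\medskip

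Our optimality results concern bounds on smooth solutions in 3D. We have not shown that a singular solution exists in each class of index $s_*<\frac54$. At one level $k\ge2$, in the class $Z_{1/(k+1)}$ with a small size-parameter, such a solution would need to keep $\|D^ku\|^{1/(k+1)}$ well below $\|Du\|^{1/2}$ at its peak times, by Theorem~\ref{th:smooth} and Lemma~\ref{le:thin}. Theorem~\ref{th:sharp} realizes this behavior through any finite amount of growth. Whether it can persist up to a singularity remains open.

\end{document}
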